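\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathptmx}

\def\no{n_{\emptyset}}
\def\nt{n_{\mathfrak{t}}}
\def\nq{n_{\mathfrak{q}}}
\def\Te{\Delta_{\emptyset}}
\def\Tt{\Delta_{\mathfrak{t}}}
\def\Tq{\Delta_{\mathfrak{q}}}
\def\tri{\mathcal{T}}
\def\even{\mathfrak{e}}
\def\odd{\mathfrak{o}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\nphi{\lVert\varphi\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[$\Z_2$--Thurston norm and complexity: a short proof]
{$\Z_2$--Thurston Norm and Complexity of 3--Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Jaco, Rubinstein, Spreer
and Tillmann, which bounds the complexity of a closed 3--manifold from below by
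the norm of one $\Z_2$--cohomology class and shows that only balanced lens
spaces attain the bound. The proof compares the Euler characteristics of three
explicit surfaces. It applies to arbitrary triangulations, and so needs no
structure theory for minimal ones.
\end{abstract}

\keywords{3--manifold, complexity, minimal triangulation, layered triangulation,
Thurston norm, lens space}
\maketitle


\section{Introduction}

The complexity $c(M)$ of a closed 3--manifold $M$ is the smallest number of
tetrahedra from which $M$ can be assembled by pairing faces. Jaco, Rubinstein
and Tillmann~\cite{JRT-lens} were the first to determine it for an infinite
family of closed manifolds. Their lower bound comes from surfaces dual to a
class $\varphi\in H^1(M;\Z_2),$ and is best expressed using the following norm
from~\cite{JRT-Z2}. For a closed surface $S,$ orientable or not, let $\chi_-(S)$
be the sum of $\max\{0,-\chi(S_i)\}$ over its components $S_i.$ Then $\nphi$ is
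the least value of $\chi_-$ on closed embedded surfaces dual to $\varphi.$

A lens space with fundamental group of even order is \emph{balanced} if it has a
minimal layered triangulation with equally many even and odd edges (see
\S\ref{sec:prelim} for these terms). The purpose of this paper is to give a new
proof of the following result of Jaco, Rubinstein, Spreer and Tillmann.

\begin{theorem}[{\cite[Theorem 1]{JRST}}]\label{thm:main}
Suppose the 3--manifold $M$ is closed, connected, orientable and irreducible,
and is not $\R P^3.$ Then every non-zero $\varphi\in H^1(M;\Z_2)$ satisfies
$c(M)\ge 1+2\nphi,$ and equality is possible only if $M$ is a balanced lens
space.
\end{theorem}

The proof in \cite{JRST} follows \cite{JRT-lens} in converting the bound into an
inequality between edge degrees, and so does the independent treatment by
Nakamura~\cite{Nakamura}. Edges of degree three enter with the wrong sign.
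Compensating for them takes the theory of 0--efficient
triangulations~\cite{JR-efficient}, a classification of edges of low degree, a
study of how maximal layered solid tori intersect, and a case analysis, which in
\cite{JRST} involves both edge flips and compressions. We use none of these.
Theorem~\ref{thm:main} follows by applying the next result to a minimal
triangulation.

\begin{theorem}\label{thm:any}
Let $M$ and $\varphi$ be as in Theorem~\ref{thm:main}, and let $\tri$ be any
triangulation of $M,$ with $T$ tetrahedra and $V$ vertices. Then
$$T\ge V+2\nphi.$$
If $T=1+2\nphi,$ then $\tri$ is a layered triangulation of a lens space and has
equally many even and odd edges.
\end{theorem}

In \S\ref{sec:bound} we sort the even edges into $k$ classes and estimate
$\nphi$ twice. The canonical dual surface gives an estimate that is good when
$k$ is small, and a pair of complementary surfaces gives one that is good when
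$k$ is large. When the two are added, $k$ cancels. In \S\ref{sec:equality} we
settle the case of equality by counting disjoint M\"obius bands in the canonical
surface. We do not discuss the results of \cite{JRST} on subgroups of rank two.

Several ingredients come from earlier work. The colouring of edges, the
canonical surface and its Euler characteristic are from \cite{JRT-lens}.
Surfaces meeting some even edges twice are used in \cite{JRST} and
\cite{Nakamura}. Those containing octagons appear in the rank two argument of
\cite[\S4]{JRST}, which is also the source of the observation that produces the
loops in Lemma~\ref{lem:tree}. Hobkirk and Spreer~\cite{HS} divide compression
discs into two families in their work on $L(3n,1),$ using a co-orientation where
we use a spanning tree. The curves in \S\ref{subsec:curves} form the diagram of
a one-sided Heegaard splitting \cite{Rubinstein, JRT-Z2}, and the link between
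chains in the dual graph and layerings is known from work of
Burton~\cite{Burton}. What we need of these ideas is proved below.


\section{Preliminaries}\label{sec:prelim}

From now on, $M,$ $\varphi$ and $\tri$ are as in Theorem~\ref{thm:any}.

\subsection{Triangulations}

Triangulations are pseudo-simplicial: $M$ is the quotient of $T$ disjoint
3--simplices by affine face pairings. The edges and faces of a tetrahedron, and
the edges of a face, are always counted before identifications are made. There
are $2T$ faces in $\tri,$ so $\chi(M)=0$ shows that there are $T+V$ edges. The
\emph{dual graph} has a vertex for each tetrahedron and an edge for each face
pairing. It is connected.

\subsection{Layered triangulations}\label{subsec:layered}

We recall the definitions from \cite{JR-layered}. Label the vertices of a
3--simplex $0,1,2,3.$ The face pairing $012\to123$ turns it into a solid torus
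whose boundary has one vertex, three edges and two faces. A torus triangulated
in this way can be viewed as a square with opposite sides identified, with any
chosen edge $d$ as the diagonal. To \emph{layer} along $d$ is to glue two faces
of a new 3--simplex onto this square, with their common edge on $d.$ The result
is again a solid torus with two boundary faces. A \emph{layered solid torus} is
obtained from the one above by zero or more layerings.

To \emph{fold} along $d$ is to identify the two boundary faces by reflecting the
square in $d.$ The boundary torus becomes a M\"obius band, and a regular
neighbourhood of this band is one half of a genus one Heegaard splitting. Thus
folding a layered solid torus gives a lens space, with a \emph{layered
triangulation}. A \emph{minimal layered triangulation} has the fewest tetrahedra
among the layered triangulations of that lens space.

\subsection{Colouring of edges}

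Let $\Lambda$ be the set of edges of a spanning tree for the 1--skeleton of
$\tri,$ so that $|\Lambda|=V-1.$ Represent $\varphi$ by a cocycle vanishing on
$\Lambda,$ and call an edge \emph{even} or \emph{odd} according to the value of
this cocycle. Let $\even$ and $\odd$ be the numbers of even and odd edges. Since
$\varphi\neq0,$ there is an odd edge.

In each face, either exactly one edge is even or all three are. In the second
case we call the face \emph{even}. There are three types of tetrahedra:
\begin{itemize}
\item[] $\Tq$: there are two even edges, and they are opposite each other;
\item[] $\Tt$: there are three even edges, and they bound a face;
\item[] $\Te$: there are six even edges.
\end{itemize}
Their numbers are denoted $\nq,$ $\nt$ and $\no.$

Consider the equivalence relation on even edges generated by declaring the three
edges of each even face to be equivalent. We refer to its equivalence classes
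simply as \emph{classes}, and write $k$ for their number. In a tetrahedron of
type $\Tt$ or $\Te,$ all even edges belong to one class.

\subsection{Dual surfaces}

Let $A$ be a union of classes. Mark one point on each odd edge, two points on
each edge in $A,$ and none on the other edges. The numbers of points on the
edges of a face are then $(1,1,0),$ $(1,1,2),$ $(0,0,0)$ or $(2,2,2).$ In each
case the points are joined by a unique system of disjoint normal arcs. The arcs
form closed curves on the boundary of each tetrahedron, and we span these by
disjoint discs, as listed in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|c}
type & even edges in $A$ & discs & contribution\\ \hline
$\Tq$ & none & one quadrilateral & $-1$\\
      & one  & two triangles, at the ends of that edge & $-1$\\
      & both & one octagon & $-3$\\ \hline
$\Tt$ & none & one triangle, opposite the even face & $-1/2$\\
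      & all  & three triangles, at the vertices of the even face & $-3/2$\\ \hline
$\Te$ & none & none & $0$\\
      & all  & four triangles, one at each vertex & $-2$
\end{tabular}
\end{center}

The discs form a closed embedded surface $S_A.$ It is dual to $\varphi,$ because
its intersection numbers with the edges agree modulo two with our cocycle. Each
arc is shared by two sides of discs, so $\chi(S_A)$ is the number of marked
points plus a contribution of $1-m/2$ from each $m$--sided disc. The last column
gives the total contribution of each tetrahedron. The surface $S=S_\emptyset$ is
the \emph{canonical surface}.

\begin{lemma}\label{lem:norm}
For every union of classes $A,$ we have $\nphi\le-\chi(S_A)+2|A\cap\Lambda|.$
\end{lemma}

\begin{proof}
There is no projective plane in $M,$ since its regular neighbourhood would be a
punctured $\R P^3.$ It therefore suffices to show that $S_A$ has at most
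$|A\cap\Lambda|$ sphere components.

Suppose it has more. By linear dependence over $\Z_2,$ some non-empty union $F$
of these spheres meets every edge in $A\cap\Lambda$ an even number of times, and
$F$ misses the other edges in $\Lambda.$ Spheres in $M$ separate, so $F$ also
meets every closed edge path an even number of times. As $\Lambda$ spans, $F$
meets \emph{every} edge an even number of times. In particular, $F$ misses the
odd edges.

Hence $F$ contains no quadrilateral or octagon. It has at most one triangle at
each corner of a tetrahedron, so it is the union of the links of a non-empty set
$W$ of vertices. An edge with just one end in $W$ would meet $F$ once. So $W$
contains all vertices and $F$ meets the odd edges, a contradiction.
\end{proof}


\section{The lower bound}\label{sec:bound}

\subsection{Estimate from two complementary surfaces}

Define a graph $G$ whose vertices are the $k$ classes. It has one edge for each
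tetrahedron of type $\Tq,$ joining the classes of the two even edges of that
tetrahedron. Loops and multiple edges are allowed. The even edges of any one
tetrahedron lie in a single component of $G,$ and tetrahedra sharing a face
share an even edge. Hence $G$ is connected.

\begin{lemma}\label{lem:first}
$\nphi\le\nq-k.$
\end{lemma}

\begin{proof}
A spanning tree of $G$ is bipartite. So we can split the even edges into two
complementary unions of classes, $A$ and $B,$ such that at least $k-1$
tetrahedra of type $\Tq$ have one even edge in each. Let $u\le\nq-k+1$ be the
number of tetrahedra of type $\Tq$ having both even edges in $A$ or both in $B.$

Together, $S_A$ and $S_B$ have two marked points on every edge. By the table,
these $u$ tetrahedra each contribute $-4$ to $\chi(S_A)+\chi(S_B),$ and every
other tetrahedron contributes $-2.$ Hence
$$\chi(S_A)+\chi(S_B)=2(T+V)-2T-2u=2V-2u.$$
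Applying Lemma~\ref{lem:norm} to $A$ and to $B$ gives
$2\nphi\le 2u-2V+2|\Lambda|=2(u-1)\le 2(\nq-k).$
\end{proof}

\subsection{Estimate from the canonical surface}

Since $\odd=T+V-\even,$ the table gives
\begin{equation}\label{eq:chi}
-\chi(S)=\nq+\tfrac12\nt-\odd=\even-V-\big(\tfrac12\nt+\no\big).
\end{equation}

\begin{lemma}\label{lem:second}
$\nphi\le-\chi(S)\le k-V+\tfrac12\nt+\no.$
\end{lemma}

\begin{proof}
The first inequality is Lemma~\ref{lem:norm} with $A=\emptyset.$ For the second,
note that there are $\frac12\nt+2\no$ even faces. We show that $\no$ of them are
not needed to generate the equivalence relation.

The dual graph is connected and not all tetrahedra are of type $\Te.$ So those
of type $\Te$ can be listed as $\sigma_1,\sigma_2,\ldots$ in such a way that
$\sigma_i$ shares a face $f_i$ with a tetrahedron that is either earlier in the
list or not in it. Discard $f_1,f_2,\ldots$ in turn. The other three faces of
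$\sigma_i$ are not among $f_1,\ldots,f_i,$ and they suffice to make all six
edges of $\sigma_i$ equivalent. Hence discarding $f_i$ does not change the
relation.

The relation is thus generated by $\frac12\nt+\no$ faces. Introducing them one
at a time, each lowers the number of classes by at most two. So
$\even\le k+2(\frac12\nt+\no),$ and we substitute this in \eqref{eq:chi}.
\end{proof}

Adding the inequalities of Lemmas~\ref{lem:first} and \ref{lem:second} gives
\begin{equation}\label{eq:main}
T\ \ge\ V+2\nphi+\tfrac12\nt,
\end{equation}
which proves the first part of Theorem~\ref{thm:any}.


\section{The case of equality}\label{sec:equality}

Suppose that $T=1+2\nphi.$ Then \eqref{eq:main} forces $V=1$ and $\nt=0,$ and
equality holds throughout Lemmas~\ref{lem:first} and \ref{lem:second}.
Tetrahedra of types $\Tq$ and $\Te$ cannot share a face, so all tetrahedra are
of type $\Tq.$ Every face therefore has exactly one even edge, and each class is
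a single edge. This gives
\begin{equation}\label{eq:equal}
k=\even,\qquad \nphi=-\chi(S)=\even-1,\qquad T=2\even-1,\qquad
\odd=T+1-\even=\even.
\end{equation}
It remains to show that $\tri$ is layered.

\subsection{A tree with loops}

\begin{lemma}\label{lem:tree}
The graph $G$ is a tree with one loop added at each vertex.
\end{lemma}

\begin{proof}
If there is no loop at the even edge $e,$ then $S_{\{e\}}$ has no octagon, and
the table gives $\chi(S_{\{e\}})=\chi(S)+2.$ As $\Lambda$ is empty and
$\nphi=-\chi(S),$ this contradicts Lemma~\ref{lem:norm}. So each of the $\even$
vertices of $G$ carries a loop. This leaves $T-\even=\even-1$ edges to connect
these vertices, and so these edges form a tree.
\end{proof}

\subsection{Curves on the canonical surface}\label{subsec:curves}

The surface $S$ has one quadrilateral in each tetrahedron. In each
quadrilateral, draw the two segments joining midpoints of opposite sides. The
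union of all segments is a copy of the dual graph. In particular, $S$ is
connected.

Each segment joins the two faces of its tetrahedron that contain one of the even
edges, and we assign the segment to that edge. The segments assigned to an even
edge $e$ of $\tri$ form a closed curve $\gamma_e$ running once around $e.$ These
curves have one crossing in each tetrahedron, and the crossings correspond to
the edges of $G.$ By Lemma~\ref{lem:tree}, each $\gamma_e$ crosses itself
exactly once. This point divides it into two simple closed curves, which we call
its \emph{lobes}. Each lobe turns a corner there, and rounding the corners makes
the two lobes disjoint.

\begin{lemma}\label{lem:lobes}
Each lobe has at most one crossing with the other lobes.
\end{lemma}

\begin{proof}
Along each segment, choose the side of the quadrilateral that faces the assigned
edge of the tetrahedron. These choices agree across faces, and the two segments
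in a quadrilateral select opposite sides. A lobe leaves its corner along one
segment and returns along the other, so it reverses the sides of $S.$ Since $M$
is orientable, every lobe is the core of a M\"obius band in $S.$ The connected
surface $S$ has $\chi(S)=2-(\even+1),$ so it contains at most $\even+1$ disjoint
M\"obius bands.

Form the graph whose vertices are the $2\even$ lobes and whose edges are the
$\even-1$ crossings between them. It arises from the tree in
Lemma~\ref{lem:tree} by splitting each vertex in two, so it is a forest with
$\even+1$ components. If a lobe had two neighbours in this forest, then these
two, together with one lobe from each of the other components, would be
$\even+2$ pairwise disjoint lobes. This is impossible.
\end{proof}

It follows that the tree in $G$ is a path $e_1,\ldots,e_\even.$ Let
$\tau_{2i-1}$ be the tetrahedron in which $\gamma_{e_i}$ crosses itself, and
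$\tau_{2i}$ the one in which it crosses $\gamma_{e_{i+1}}.$ The lobes partition
the edges of the dual graph. A lobe with one crossing is a pair of edges joining
consecutive tetrahedra, and a lobe with none is a loop. So the dual graph is a
chain: two face pairings join $\tau_j$ to $\tau_{j+1}$ for each $j<T,$ one joins
$\tau_1$ to itself, and another joins $\tau_T$ to itself. The lobe giving the
first self-pairing turns a corner, so the two faces it pairs meet in an odd edge
of $\tau_1.$

\subsection{Recognising the layered triangulation}

Orient the tetrahedra using an orientation of $M,$ and give their faces the
boundary orientations. Call an affine isomorphism between two faces
\emph{admissible} if it reverses orientation and matches the even edges. All
face pairings of $\tri$ are admissible, and \emph{there is only one admissible
map from a given face to another}.

Let $X_j$ be obtained from $\tau_1,\ldots,\tau_j$ using the first self-pairing
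and the pairings between consecutive tetrahedra. Its edges inherit colours from
$\tri.$ We show by induction that $X_j$ is a layered solid torus.

Label $\tau_1$ so that the paired faces meet in the odd edge $12$ and the even
edges are $02$ and $13.$ The map $012\to123$ is admissible, so it is the given
pairing, and $X_1$ is the solid torus of \S\ref{subsec:layered}.

Now suppose that $j<T$ and that $X_j$ is a layered solid torus with boundary
faces $f$ and $f'.$ Let $h\colon g\to f$ and $h'\colon g'\to f'$ be the pairings
attaching $\tau_{j+1},$ and let $d$ be the common edge of $g$ and $g'.$ The
half-turn $\iota$ of the square representing $\partial X_j$ exchanges $f$ and
$f'$ and reverses each boundary edge. The half-turn $\rho$ of $\tau_{j+1}$ about
the axis through the midpoints of $d$ and its opposite edge exchanges $g$ and
$g'$ and reverses $d.$ Both half-turns preserve orientations and colours. Hence
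$\iota h\rho\colon g'\to f'$ is admissible, and so it equals $h'.$ On $d$ the
two reversals cancel, so $h$ and $h'$ agree there. Thus $\tau_{j+1}$ is layered
along $h(d).$

Finally, the remaining pairing identifies the two boundary faces of $X_T.$ The
fold along the even boundary edge is admissible, so it is this pairing. Hence
$\tri$ is a layered triangulation of a lens space, and $\even=\odd$ by
\eqref{eq:equal}. This proves Theorem~\ref{thm:any}.

The fundamental group of this lens space has even order, because $M$ is
irreducible and $\varphi\neq0.$ By \eqref{eq:main}, no triangulation of $M$ is
smaller than $\tri,$ so $\tri$ is a minimal layered triangulation. Hence $M$ is
balanced, and Theorem~\ref{thm:main} follows. \qed


\section{An example}

Let $M=L(2n,1)$ with $n\ge2.$ Since $H_2(M;\Z)=0,$ every surface dual to the
non-zero class $\varphi$ has a non-orientable component. By Bredon and
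Wood~\cite{BW}, a closed non-orientable surface in $L(2n,1)$ has genus at least
$n,$ so $\nphi\ge n-2.$ There is a layered triangulation of $L(2n,1)$ with
$2n-3$ tetrahedra \cite{JR-layered}. Theorem~\ref{thm:any} therefore shows that
$c(L(2n,1))=2n-3$ and that every minimal triangulation of $L(2n,1)$ is layered,
as first proved in \cite{JRT-lens}.


\end{document}
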